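\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\I}{\mathcal I}
\newcommand{\Av}{\operatorname{Av}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf The Cost of Ties in the Cox Model:\\
A Nearly Unbiased Partial Likelihood Score\\
and a Logarithmic Threshold for Stratified Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Summary}\end{center}
\noindent
Cox's partial likelihood eliminates the baseline hazard exactly, so that even matched pairs permit root-$n$ consistent estimation.
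Ties destroy this property.
We determine how much of it can be recovered in the proportional hazards model with arbitrary baseline distributions.
An exactly unbiased score does not exist in general.
We construct a score which equals Cox's at untied events and whose bias is exponentially small in the size of the risk set.
For $n$ individuals in strata of size $m$, the resulting estimator is consistent if $m\to\infty$, root-$n$ consistent if $m\ge C\log n$, and efficient if $m/\log n\to\infty$.
Conversely, no estimator is consistent for bounded $m$, and none converges at any polynomial rate if $m=o(\log n)$.
We also show that the common wild bootstrap fails in the Cox model with ties, and we give a valid replacement which puts no restriction on the number of discontinuities.

\section{Introduction}
\label{sec:intro}

The partial likelihood of \citet{cox72} rests on an exact cancellation.
Given that one member of a risk set fails, the identity of that member has a law which is free of the baseline hazard.
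The score is therefore unbiased however small the risk sets are, and one may stratify by hospital or by matched set without harming consistency.
This argument excludes simultaneous failures, whereas recorded times are nearly always rounded.
\citet{dobler17} showed that ties invalidate the usual wild bootstrap for Nelson-Aalen and Aalen-Johansen estimators, repaired it, and asked what happens in the Cox model.
We will see that there the estimator itself has to be rebuilt, and that sometimes no estimator will do.

We consider $n$ independent individuals in $K$ strata, each of which has at least $m$ members.
The unstratified case is $K=1$, $m=n$.
An individual $i$ in stratum $k$ with covariate $Z_i\in\R^\nu$ has the survival function
\begin{equation}
\label{eq:model}
P(T_i>t\mid Z_i)=\exp\{-H_k(t)\,e^{\beta_0^\top Z_i}\}.
\end{equation}
The baselines $H_k$ are unknown non-decreasing right-continuous functions.
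They may have a continuous part $H_k^c$ and any number of jumps, of any size and at unknown places.
Rounding the event times up to a lattice changes $H_k$ but not $\beta_0$, which makes \eqref{eq:model} the natural model for tied data.

We allow independent right-censoring and predictable time-dependent covariates $Z_i(t)$.
Formally, let $N_i$ count the observed failure of individual $i$, and let $Y_i$ be the predictable, non-increasing at-risk indicator.
We assume that $N_i$ has the compensator $\Lambda_i$ given by
\[
\Lambda_i(\dd t)=Y_i(t)\Big[e^{\beta_0^\top Z_i(t)}H_k^c(\dd t)
+1-\exp\{-\Delta H_k(t)\,e^{\beta_0^\top Z_i(t)}\}\Big],
\]
where the second term is a point mass at each jump of $H_k$.
We write $M_i=N_i-\Lambda_i$.

A simple example shows what goes wrong.
Take one stratum, two groups $Z\in\{0,1\}$ of size $n/2$, and a baseline consisting of a single jump $h$.
The estimator of \citet{breslow74} is the log ratio of the two event counts and converges to
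\[
\log\frac{1-\exp(-he^{\beta_0})}{1-\exp(-h)},
\]
which differs from $\beta_0$ unless $\beta_0=0$.
For $\beta_0\neq0$, the wild bootstrap of \citet{lin94} built on this estimator thus gives intervals with limiting coverage zero, and no constant rescaling of the multipliers can help.
For $\beta_0=0$ it overestimates the variance by the factor $e^h$.
One could instead estimate all jumps by maximum likelihood.
With many strata, however, this leads to the incidental parameter problem of \citet{neyman48}, which the partial likelihood had avoided.

Our main result is that the cost of ties is logarithmic.
Without ties, $m=2$ suffices for root-$n$ consistency.
With arbitrary ties, $m\ge C\log n$ suffices, and $m/\log n\to\infty$ gives full efficiency (Theorem~\ref{thm:main}).
If $m=o(\log n)$, then no estimator attains the rate $n^{-\delta}$ for any $\delta>0$ (Theorem~\ref{thm:lower}).

Earlier treatments of ties either approximate the likelihood, restrict the baseline, or change the model.
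\citet{breslow74} and \citet{efron77} gave approximations for few ties, and \citet{kalbfleisch73} proposed a marginal likelihood.
Maximum likelihood in \eqref{eq:model} was studied by \citet{prentice78} for a fixed lattice and by \citet{bailey84} for continuous baselines.
Exact elimination of the baseline is possible if the covariates multiply the discrete hazard odds \citep{cox72} or the discrete hazard itself \citep{prentice03,tan20}.
In the odds model, \citet{baer26} recently proved efficiency of Cox's estimator when there are finitely many mass points.
The coefficients of these two models, unlike $\beta_0$, are not invariant under rounding.

With one jump per stratum, \eqref{eq:model} becomes a binary panel model with fixed effects and complementary log-log link.
\citet{chamberlain10} showed that the logistic link is exceptional for such panels with two periods.
In general, maximum likelihood has a bias of order $1/m$ and requires $K=o(m)$ \citep{li03}.
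Corrections of fixed order \citep{waterman96,hahn04,dhaene15,bonhomme24} require $m$ to grow like a power of $K$.
\citet{dhaene23} iterate such corrections indefinitely, with the same aim of an extremely small bias.
To our knowledge, neither efficiency at a logarithmic stratum size nor the necessity of this size has been proved for $\beta_0$, even in the one-jump case.
Two of our tools are borrowed.
Expansions whose factors are estimated from independent blocks are used in functional estimation, e.g.\ by \citet{koltchinskii23}.
Lower bounds from moment-matching priors are due to \citet{lepski99} and \citet{cai11}.

In Section~\ref{sec:oracle} we identify the efficient score and show that the baseline cannot be removed from it exactly.
Section~\ref{sec:score} contains the new score and the large sample properties of the resulting estimator.
The lower bounds follow in Section~\ref{sec:lower} and the wild bootstrap in Section~\ref{sec:wbs}.
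Section~\ref{sec:disc} lists what remains open.
The longer proofs are given in Appendices~\ref{app:oracle}--\ref{app:wbs}.

\section{The Efficient Score in the Presence of Ties}
\label{sec:oracle}

Fix a stratum $k$ and a time $t$.
Let $R$ be the risk set, $r=|R|$, $z_i=Z_i(t)$ and $h=\Delta H_k(t)$.
Let $D\subset R$ be the set of individuals failing at $t$, with indicators $D_i$ and size $d$.
As functions of $u\ge0$ and $\beta$, define
\[
w_i=e^{\beta^\top z_i},\qquad q_i=e^{-uw_i},\qquad p_i=1-q_i,\qquad
\omega_i=\frac{uw_i}{p_i},\qquad v_i=w_i\omega_iq_i,
\]
with $\omega_i=1$ at $u=0$.
Put $V=\sum_{i\in R}v_i$ and $\bar z=\sum_{i\in R}v_iz_i/V$.
Unless stated otherwise, omitted arguments are $(u,\beta)=(h,\beta_0)$.
At a jump of $H_k$, the $D_i$ are conditionally independent with means $p_i$, and we put $\mu=\sum_{i\in R}p_i$.

The score of individual $i$ for its linear predictor is $\omega_i(D_i-p_i)$, with variance $hv_i$.
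Projecting out the score for $h$ leaves $\sum_{i\in R}\omega_i(z_i-\bar z)(D_i-p_i)$.
This is the case $A=R$ of the following pairwise expressions, defined for $A\subset R$:
\begin{equation}
\label{eq:phi}
\phi_A(u,\beta)=\frac1V\sum_{i,j\in A}(z_i-z_j)\,v_j\,\omega_i(D_i-p_i),
\qquad
I_A=\frac h{2V}\sum_{i,j\in A}v_iv_j(z_i-z_j)^{\otimes2}.
\end{equation}
Both are set to zero for $h=\infty$.
The derivatives of $\omega_i(D_i-p_i)$ in $u$ and $\beta$ have means $-v_i$ and $-hv_iz_i^\top$.
Hence, by antisymmetry,
\begin{equation}
\label{eq:orth}
E\phi_A=0,\qquad E\,\partial_u\phi_A=0,\qquad E\,\partial_\beta\phi_A=-I_A .
\end{equation}
At an untied event, $\phi_R(0,\beta)$ is Cox's score.
Accumulating over strata and time gives the oracle score and its predictable variation,
\[
U^\circ=\sum_{i=1}^n\int\omega_i(Z_i-\bar z)\,\dd M_i,
\qquad
\I=\sum_{k=1}^K\int\sum_{i\in R}v_i(z_i-\bar z)^{\otimes2}\,\dd H_k .
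\]

\begin{cond}
\label{cond:main}
The individuals are independent, $|Z_i(t)|\le\kappa$ and $|\beta_0|\le\kappa$ for a known constant $\kappa$, and $E\I/n$ converges to a positive definite matrix $\Sigma$.
\end{cond}

Everything except $\kappa$ and $\nu$ may change with $n$.
In particular, our limit theorems hold along arbitrary sequences of tie patterns.

\begin{prop}
\label{prop:oracle}
Assume Condition~\ref{cond:main} and $m\to\infty$.
Then $\I/n\to\Sigma$ in probability and $U^\circ/\sqrt n\to N(0,\Sigma)$ in distribution.
Moreover, there are bounded deterministic functions $\zeta_k$ such that $U^\circ$ differs by $o_p(\sqrt n)$ from the score of the parametric submodel with baselines $\exp\{-(\beta-\beta_0)^\top\zeta_k\}\,\dd H_k$.
\end{prop}

The proof is in Appendix~\ref{app:oracle}.
Thus, for non-informative censoring and covariate processes, $\Sigma^{-1}$ is the information bound, even if the locations of all jumps are known.
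We call an estimator efficient if it equals $\beta_0+\Sigma^{-1}U^\circ/n+o_p(n^{-1/2})$.

The oracle score depends on the unknown jumps.
Unfortunately, Cox's cancellation has no exact counterpart.

\begin{prop}
\label{prop:none}
Suppose that the $2^r$ sums $w(A)=\sum_{i\in A}w_i$, $A\subset R$, are distinct.
If a function $g(D)$ has mean zero for all $h$ in some open interval, then $g\equiv0$.
\end{prop}

\begin{proof}
The mean is a multilinear polynomial in $(q_i)_{i\in R}$, so it has the form $\sum_Ac_Ae^{-hw(A)}$.
These exponentials are linearly independent, hence the polynomial is zero.
Its values on $\{0,1\}^r$ are the values of $g$.
\end{proof}

For distinct scalar covariates, the hypothesis holds for all but countably many $\beta_0$.

\section{Proposed Score for Tied Risk Sets}
\label{sec:score}

Substituting an estimate for $h$ in $\phi_R$ typically creates a bias which is only polynomially small in $r$.
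Instead, we compute $\phi_A$ on one half $A$ of the risk set, and we use the other half to estimate the \emph{value of the function} $u\mapsto\phi_A(u,\beta)$ at $u=h$ almost without bias.
To this end, we expand the function in products of differences of failure probabilities.
Every factor of such a product can be estimated without bias from a separate block of individuals.

Fix $\eps\in(0,1/4)$, an integer $b\geq1$ and $0<\gamma\le1/(8b)$, and put $L=\lfloor\gamma r\rfloor$.
For each ordering of $R$, cut off consecutively a set $A$ of size $a=\lfloor r/2\rfloor$, blocks $B_0,B_1,B_2$ of size $\lfloor r/8\rfloor$, and blocks $B_3,\dots,B_L$ of size $b$.
Let $\bar D_j$ and $\bar p_j(u,\beta)$ be the averages of $D_i$ and $p_i(u,\beta)$ over $B_j$.
For given $\beta$, proceed as follows.
\begin{enumerate}
\item Put $y=(\bar D_0-1/|B_0|)_+$. If $y>1-\eps$, set $\psi_\beta=0$.
Otherwise, let the pilot value $u_0\ge0$ solve $\bar p_0(u_0,\beta)=y$, and continue.
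\item Put $f_0(u)=\phi_A(u,\beta)$ and, extending continuously to $u=u_0$,
\[
f_l(u)=\frac{f_{l-1}(u)-f_{l-1}(u_0)}{\bar p_l(u,\beta)-\bar p_l(u_0,\beta)},\qquad l=1,\dots,L.
\]
\item Set
\[
\psi_\beta=\sum_{l=0}^Lf_l(u_0)\prod_{j=1}^l\{\bar D_j-\bar p_j(u_0,\beta)\}.
\]
\end{enumerate}
With $\Av$ denoting the average over all orderings, the proposed score is
\[
\Psi_\beta=\lambda_r\Av\psi_\beta,\qquad\lambda_r=\frac{r(r-1)}{a(a-1)}.
\]
Because of the pairwise form of \eqref{eq:phi}, we have the exact identities
\begin{equation}
\label{eq:av}
\lambda_r\Av\phi_A=\phi_R,\qquad\lambda_r\Av I_A=I_R .
\end{equation}
This is why splitting the risk set costs no efficiency.

\begin{thm}
\label{thm:score}
There are $b,\gamma,r_0,c,C>0$, depending only on $(\eps,\kappa,\nu)$, such that the following holds for all risk sets with $r\ge r_0$ and $|z_i|\le\kappa$, all $|\beta_0|\le\kappa$, and all $h\in[0,\infty]$.
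\begin{enumerate}
\item[(a)] If $D=\emptyset$, then $\Psi_\beta=0$. If $D=\{i\}$, then $\Psi_\beta=z_i-\sum_{j\in R}w_jz_j/\sum_{j\in R}w_j$ with $w_j=e^{\beta^\top z_j}$.
\item[(b)] $|E\Psi_{\beta_0}|\le Ce^{-cr}\mu$.
\item[(c)] $E|\Psi_{\beta_0}-\phi_R|^2\le\{C/r+\iota(\eps)\}\mu$, where $\iota(\eps)\to0$ as $\eps\to0$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:score}.
By (a), one need not know whether or where the baseline jumps.
The factor $\mu$ in (b) and (c) allows us to sum over any number of jumps.
Part (b) holds for each ordering separately, so $\Av$ can be approximated by simulation without creating bias.

Let $\sum_R$ denote summation over all strata and all times which are event times or jump times of the baseline.
Our estimating function omits the smallest risk sets:
\[
U(\beta)=\sum_{R:\ r\ge\eps m}\Psi_\beta .
\]
To select a root, we use a preliminary estimator.
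Let $u(x,\beta)\in[0,\infty]$ solve $\sum_{i\in R}p_i(u,\beta)=x$, and let $\tilde\beta$ be a zero of
\[
\tilde U(\beta)=\sum_R\sum_{i\in R}z_i\{D_i-p_i(u(d,\beta),\beta)\},
\]
which is the gradient of a concave function.
Only event times contribute to $U$ and $\tilde U$.
Define $\wh\beta$ as a zero of $U$ nearest to $\tilde\beta$, and as $0$ if a required zero does not exist.

\begin{thm}
\label{thm:main}
Assume Condition~\ref{cond:main} and $m\to\infty$.
\begin{enumerate}
\item[(a)] For every sufficiently small fixed $\eps$, there is $c>0$ such that
\[
\wh\beta-\beta_0=O_p(n^{-1/2}+e^{-cm}).
\]
In particular, $\wh\beta$ is root-$n$ consistent if $m\ge(2c)^{-1}\log n$.
\item[(b)] If $m/\log n\to\infty$ and $\eps=\eps_n\to0$ sufficiently slowly, then $\wh\beta$ is efficient:
\[
\sqrt n(\wh\beta-\beta_0)=\Sigma^{-1}U^\circ/\sqrt n+o_p(1)\stackrel d\longrightarrow N(0,\Sigma^{-1}).
\]
\end{enumerate}
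In (a), the admissible $\eps$ depend only on $\kappa$ and the smallest eigenvalue of $\Sigma$.
In (b), they depend only on $(m,n,\kappa,\nu)$.
\end{thm}

The proof is in Appendix~\ref{app:main}.

\section{Necessity of a Logarithmic Stratum Size}
\label{sec:lower}

The logarithm is needed already in the simplest stratified two-sample problem.
Let $n=Km$ with $m\ge2$.
In each stratum, $\lfloor m/2\rfloor$ individuals have $Z=1$ and the others have $Z=0$.
The $k$th baseline consists of one jump $h_k\in[1,2]$ at a known time, after which all survivors are censored.
For a compact interval $J$ of positive length, define
\[
\mathcal R_{m,K}(x)=\inf_{\wh\beta}\ \sup_{\beta_0\in J,\ h_1,\dots,h_K\in[1,2]}P(|\wh\beta-\beta_0|\ge x),
\]
where the infimum is over all estimators.

\begin{thm}
\label{thm:lower}
\begin{enumerate}
\item[(a)] For every $m$, there is $x>0$ such that $\mathcal R_{m,K}(x)\ge1/2$ for all $K$.
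\item[(b)] For every $\delta>0$, there is $c>0$ such that $\mathcal R_{m,K}(n^{-\delta})\ge1/4$ whenever $m\le c\log n$ and $n$ is sufficiently large.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:lower}.
In this submodel, $\I/n$ is deterministic and bounded away from zero and infinity.
Passing to subsequences shows that Theorem~\ref{thm:main} holds uniformly over it.
Hence uniformly consistent estimation is possible if and only if $m\to\infty$, and a polynomial rate is possible if and only if $\liminf m/\log n>0$.
Since $J$ is arbitrary, the obstruction is not confined to special values of $\beta_0$.

\section{A Wild Bootstrap for the Cox Model with Ties}
\label{sec:wbs}

We now return to the question of \citet{dobler17}.
His adjustment replaces the martingale increments by $\xi_i\sqrt{1-d/r}\,\dd N_i$.
In the Cox model, it has to be applied to a consistent estimator such as $\wh\beta$, and the square root has to become individual-specific.

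At each event time put $\wh h=u(d,\wh\beta)$, and let hats denote evaluation at $(\wh h,\wh\beta)$.
Define
\[
g_i=\sqrt{q_i}\,\omega_i(z_i-\bar z),\qquad
\Pi=\sum_{i\in R}w_iq_i,\qquad
\check z=\sum_{i\in R}w_iq_iz_i/\Pi,
\]
with $g_i=0$ at $u=\infty$.
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ and independent of the data, with mean zero, variance one and finite fourth moment.
Put
\[
\wh\I=\sum_{i=1}^n\int\wh g_i^{\,\otimes2}\,\dd N_i,
\qquad
\beta^*=\wh\I^{-1}\sum_{i=1}^n\xi_i\int\wh g_i\,\dd N_i .
\]
For $K=1$, we also put $\wh H(t)=\sum_{s\le t}\wh h(s)$, $\wh\Gamma(t)=\int_0^t\wh{\check z}\,\dd\wh H$ and
\[
H^*(t)=\sum_{i=1}^n\xi_i\int_0^t\frac{\sqrt{\wh q_i}}{\wh\Pi}\,\dd N_i-\wh\Gamma(t)^\top\beta^* .
\]

\begin{thm}
\label{thm:wbs}
Assume the conditions of Theorem~\ref{thm:main}(b).
\begin{enumerate}
\item[(a)] We have $\wh\I/n\to\Sigma$ in probability. Given the data, $\sqrt n\beta^*\to N(0,\Sigma^{-1})$ weakly in probability.
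\item[(b)] Suppose that $K=1$, that the individuals are i.i.d.\ from a fixed law, and that they remain at risk beyond $\tau$ with positive probability.
Then $\sqrt n(\wh\beta-\beta_0,\wh H-H_1)$ converges weakly to a centred Gaussian element of $\R^\nu\times D[0,\tau]$, equipped with the supremum norm.
Given the data, $\sqrt n(\beta^*,H^*)$ converges weakly to the same limit in outer probability.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:wbs}.

\begin{rem}[Confidence bands]
By the delta method, part (b) yields simultaneous bands for the survival curve \eqref{eq:model} at a given covariate value, in the manner of \citet{lin94}.
The baseline may have infinitely many jumps.
If all covariates in a risk set are equal, then $\wh q_i=1-d/r$, and we recover the factor of \citet{dobler17}.
\end{rem}

\section{Discussion and Future Research}
\label{sec:disc}

Under ties, the baseline of the proportional hazards model cannot be eliminated exactly, but it can be eliminated up to an exponentially small bias without loss of efficiency.
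As a consequence, the stratum size required for root-$n$ inference rises from $2$ to the order $\log n$, and no further.

Several questions remain.
We have determined the order of the threshold, but not its constant, and not the exact minimax rate below it.
Our tuning constants come from crude estimates, and we have not studied the small sample behaviour of $\wh\beta$.
Finally, cause-specific regression for tied competing risks involves a vector of unknown jumps at each time point.
It would require a multivariate version of the expansion in Section~\ref{sec:score}.

\appendix

\section{Asymptotics of the Oracle Score}
\label{app:oracle}

We first collect some facts used throughout.
Let $n_k\ge m$ be the size of stratum $k$, and write $\int f\,\dd\Lambda=\sum_i\int f\,\dd\Lambda_i$.
Each individual fails at most once, and risk sets only shrink.
Therefore,
\begin{equation}
\label{eq:count}
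E\int\dd\Lambda\le n,\qquad
E\int r^{-1/2}\,\dd\Lambda\le\sum_k\sum_{j\le n_k}j^{-1/2}\le\frac{2n}{\sqrt m},\qquad
E\Big|\sum_Rfd-\int f\,\dd\Lambda\Big|^2\le n
\end{equation}
for every predictable $f$ with $|f|\le1$.
Fewer than $\eps n$ failures occur in risk sets with $r<\eps m$.
For $\delta\in(0,1)$, Chebyshev's inequality at the jump times gives
\begin{equation}
\label{eq:atyp}
E\sum_Rd\,1\{|d-\mu|>\delta r\}\le\delta^{-2}E\int r^{-1}\,\dd\Lambda=o(n).
\end{equation}
At all other event times $d=1$ and $\mu=0$, and the bound follows from $1\{1>\delta r\}\le1/(\delta r)$.

Let $\varpi(x)=(x/2)^2/\sinh^2(x/2)$, which decreases from $1$ to $0$.
Then $\omega_i^2q_i=\varpi(hw_i)$ and $hv_i=\varpi(hw_i)p_i$.
Consequently,
\begin{equation}
\label{eq:info}
E|\phi_A|^2\le4\kappa^2\varpi(he^{-\kappa^2})\mu,
\qquad
|I_A|\le4\kappa^2\varpi(he^{-\kappa^2})\mu ,
\end{equation}
where matrices carry the operator norm.
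Moreover, $p_i\le C\mu/r$ for all $h$.

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Put $\zeta_k(t)=E(V\bar z)/EV$, with $0/0=0$.
The score of the submodel is $U^\zeta=\sum_i\int\omega_i(Z_i-\zeta_k)\,\dd M_i$, and
\[
E|U^\zeta-U^\circ|^2=\sum_kE\int V|\bar z-\zeta_k|^2\,\dd H_k .
\]
The variable $V(\bar z-\zeta_k)=\sum_iY_iv_i(Z_i-\zeta_k)$ is a sum of independent terms and has mean zero.
We have $v_i\le C\min(1,1/h)$ and $Er\le n_k\exp\{-e^{-\kappa^2}H_k(t-)\}$.
Since $|\bar z-\zeta_k|\le2\kappa$, it follows that
\begin{equation}
\label{eq:zeta}
E|U^\zeta-U^\circ|^2\le C\sum_k\sqrt{n_k}\int e^{-H_k(t-)/C}\min(1,1/h)\,\dd H_k\le Cn/\sqrt m .
\end{equation}

Let $\mathcal E_i$ be the integral of $w_i\,\dd H_k$ over the times which individual $i$ is observed to survive.
The process $\{1-N_i(t)\}\exp(\int_0^tY_iw_i\,\dd H_k)$ is a supermartingale, so $P(\mathcal E_i>x)\le e^{-x}$.
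The $i$th summand of $U^\zeta$ and its predictable variation are bounded by $C(1+\mathcal E_i)$, because $\omega_iq_i\le1$ and $hv_i\le\min(1,hw_i)$.
Hence the law of large numbers applies to $\langle U^\zeta\rangle$, and Lyapunov's theorem applies to $U^\zeta$.
Finally, $\langle U^\zeta\rangle-\I=\sum_k\int V(\bar z-\zeta_k)^{\otimes2}\,\dd H_k$ is $o(n)$ in mean by \eqref{eq:zeta}.
\end{proof}

\section{Bias, Variance and Derivative of the Proposed Score}
\label{app:score}

We prove Theorem~\ref{thm:score} together with the following lemma.
In this appendix, expectations refer to one given risk set, and constants depend only on $(\eps,\kappa,\nu)$.

\begin{lem}
\label{lem:jac}
In the setting of Theorem~\ref{thm:score}, there is $\rho_1>0$ such that
$\partial_\beta\Psi_\beta=-I_R+\Xi+Q+\Delta_\beta$, where $E\Xi=0$, $E|\Xi|^2\le C\mu$, $|Q|\le\iota(\eps)\mu$, and
\[
E\sup_{|\beta-\beta_0|\le\rho}|\Delta_\beta|\le C\mu\Big(\rho+\frac1{r\rho}\Big),\qquad0<\rho\le\rho_1 .
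\]
\end{lem}

Fix an ordering, and put $\bar h=e^{\kappa^2}\log(2/\eps)$.
Note that $\bar p_0(u,\beta_0)\le1-\eps/2$ implies $u\le\bar h$.

\medskip\noindent
\emph{Step 1: Complex extension.}
By compactness, there is $\delta\in(0,1)$ with the following property.
For complex $u$ within $\delta$ of $[0,\bar h]$ and complex $\beta$ within $\delta$ of $\beta_0$, the functions $p_i,\omega_i,v_i$ are holomorphic, they are bounded together with their first three derivatives, and $\operatorname{Re}v_i\ge\delta$, $\operatorname{Re}\partial_up_i\ge\delta$.
Hence $|V|\ge\delta r$ and, the domain being convex,
\begin{equation}
\label{eq:inj}
|\bar p_j(u,\beta)-\bar p_j(u',\beta)|\ge\delta|u-u'| .
\end{equation}
Put $\alpha_i=\sum_{j\in A}(z_i-z_j)v_j/V$.
Since $\sum_{i\in A}\alpha_iv_i=0$, we have
\begin{equation}
\label{eq:lin}
\phi_A(u,\beta)=\sum_{i\in A}\alpha_i\omega_iD_i-u\sum_{i\in A}\alpha_i(w_i-v_i).
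\end{equation}
The coefficients $\alpha_i\omega_i$ and their derivatives are bounded.
As $w_i-v_i=O(|u|)$, the last term is $O(r|u|^2)$ and its $u$-derivative is $O(r|u|)$.

This proves Theorem~\ref{thm:score}(a), where the argument applies at any real $\beta$.
Indeed, if $d\le1$, then $y=u_0=0$.
The terms of $\psi_\beta$ with $l\ge2$ contain the factor $\bar D_1\bar D_2=0$.
The term with $l=1$ vanishes as well: either $\bar D_1=0$, or $A$ contains no failure and $f_0'(0)=0$ by \eqref{eq:lin}.
Thus $\psi_\beta=\phi_A(0,\beta)$, and \eqref{eq:av} applies.

Now let $\beta$ be complex with $\rho=|\beta-\beta_0|\le\rho_0$, where $\rho_0$ is small, and suppose that $y\le1-\eps$.
Implicit differentiation gives $|\partial_\beta u_0|\le C|u_0|$.
Together with \eqref{eq:inj}, this shows that the pilot value extends holomorphically in $\beta$, with
\begin{equation}
\label{eq:pilot}
|u_0(\beta)-u_0(\beta_0)|\le C\rho\,u_0(\beta_0)\le\delta/4 .
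\end{equation}
By \eqref{eq:inj} and the maximum principle on the disc $|u-u_0(\beta)|\le\delta/2$, each division in the definition of $f_l$ increases the supremum norm by at most the factor $C_1=4/\delta^2$.
On this disc, therefore,
\begin{equation}
\label{eq:fl}
|f_l(u)|\le Cr\,C_1^{\,l},\qquad l=0,\dots,L.
\end{equation}
In particular, $\psi_\beta$ is holomorphic and $|\psi_\beta|\le Cr\,C_2^{\,L}$, where $C_2$ does not depend on $b$ or $\gamma$.

\medskip\noindent
\emph{Step 2: Accuracy of the pilot value.}
Let $0<\theta\le\min(\eps/2,\delta^2/4)$ and $G=\{|y-\bar p_0|\le\theta\}$, where $\bar p_0=\bar p_0(h,\beta_0)$.
For large $r$,
\begin{equation}
\label{eq:bad}
P(G^c)\le C\mu e^{-c_1r}
\end{equation}
with $c_1>0$ depending only on $\theta$.
For $\mu\ge1$, this is Hoeffding's inequality.
For $\mu<1$, the event $G^c$ requires at least $s=\lceil\theta|B_0|/2\rceil$ failures, which has probability at most $\mu^s/s!\le\mu/s!$.

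Let $\chi$ be the indicator of $G\cap\{y\le1-\eps\}$; a product with the factor $\chi=0$ is read as zero.
If $\chi=1$, then $h\le\bar h$, and hence $h\le C\mu/r$.
In this case \eqref{eq:inj} and \eqref{eq:pilot} give $|u_0(\beta)-h|\le\delta/2$ as well as
\[
|u_0(\beta)-h|\le C\sigma,\qquad\text{where}\quad
\sigma=\frac{\sqrt\mu}r+\frac{\rho\mu}r+|y-\bar p_0| .
\]
The number of failures in $B_0$ has variance at most $\mu$ and fourth central moment at most $\mu+3\mu^2$, and it is non-zero with probability at most $\mu$.
Since $\mu\le r$, we obtain
\begin{equation}
\label{eq:sigma}
rE\sigma^2\le C\mu(r^{-1}+\rho^2),
\qquad\text{and}\qquad r^2E\sigma^4\le C\mu/r\quad\text{if }\rho=0.
\end{equation}

\medskip\noindent
\emph{Step 3: Size of the expansion.}
Condition on the failures in $B_0$, assume $\chi=1$, and let $\|\cdot\|$ be the conditional $L^2$-norm.
The variables $X_j=\bar D_j-\bar p_j(u_0,\beta)$, $j\ge1$, are independent of one another and of $(D_i)_{i\in A}$.
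Their means are $O(|u_0-h|+\rho h)$ and their variances are $O(\mu/(r|B_j|))$.
Thus
\[
\|X_1\|+\|X_2\|\le C\sigma,\qquad
\|X_j\|\le C(b^{-1/2}+\theta+\rho),\quad j\ge3,
\]
where $C$ does not depend on $b$ or $\theta$.
We now fix $b$, $\theta$ and $\rho_0$ so that the second bound is at most $1/(2C_1)$.
Then we fix $\gamma\le1/(8b)$ so that $C_2^{2\gamma}\le e^{c_1/2}$.
By \eqref{eq:bad}, this choice ensures
\begin{equation}
\label{eq:badmom}
E\,1_{G^c}(|\psi_\beta|+|\psi_\beta|^2)\le C\mu e^{-cr}.
\end{equation}

By \eqref{eq:lin}, $f_0'(h)$ has variance $O(\mu)$.
Its mean is a holomorphic function of $\beta$ which is $O(\mu)$ and which vanishes at $\beta_0$ by \eqref{eq:orth}.
Hence
\[
\|f_0'(h)\|\le C(\sqrt\mu+\rho\mu)\le Cr\sigma .
\]
As $|f_0''|\le Cr$, we get $\|f_0(u_0)-f_0(h)\|\le Cr\sigma^2$.
Likewise, $f_1(u_0)=f_0'(u_0)/\partial_u\bar p_1(u_0,\beta)$ has norm at most $Cr\sigma$, so that $\|f_1(u_0)X_1\|\le Cr\sigma^2$ by independence.
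By \eqref{eq:fl}, the $l$th term of $\psi_\beta$ has norm at most $Cr\sigma^22^{-l}$ for $l\ge2$.
Altogether, $\|\psi_\beta-\phi_A(h,\beta)\|\le Cr\sigma^2$.

Put $F(\beta)=\psi_\beta-\chi\phi_A(h,\beta)$.
On $G\cap\{\chi=0\}$ we have $F=0$.
Therefore \eqref{eq:sigma} and \eqref{eq:badmom} yield
\begin{equation}
\label{eq:F}
E|F(\beta)|\le C\mu(r^{-1}+|\beta-\beta_0|^2),
\qquad
E|F(\beta_0)|^2\le C\mu/r .
\end{equation}

\medskip\noindent
\emph{Step 4: Bias.}
Let $\beta=\beta_0$ and $\chi=1$, and condition on the failures in $B_0$ and $A$.
The means of the $X_j$ are $x_j=\bar p_j(h)-\bar p_j(u_0)$.
Iterating the identity $f_{l-1}(h)=f_{l-1}(u_0)+f_l(h)x_l$ shows that the conditional mean of $\psi_{\beta_0}$ is
\[
\sum_{l=0}^Lf_l(u_0)\prod_{j=1}^lx_j
=\phi_A-\{f_L(h)-f_L(u_0)\}\prod_{j=1}^Lx_j .
\]
Since $|x_j|\le\|X_j\|$, the last term is bounded by $Cr\sigma^22^{-L}$.
Furthermore, $E\chi\phi_A=0$, because $\chi$ and $\phi_A$ are independent.
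Now \eqref{eq:sigma} and \eqref{eq:badmom} give $|E\psi_{\beta_0}|\le C\mu e^{-cr}$.
As $\lambda_r\le6$ for $r\ge8$, Theorem~\ref{thm:score}(b) follows.

\medskip\noindent
\emph{Step 5: Variance and derivative.}
Put $h_\eps=e^{-\kappa^2}\log(1/(2\eps))$ and $\iota(\eps)=288\kappa^2\varpi(h_\eps e^{-\kappa^2})$.
If $h\le h_\eps$, then $\chi=1$ on $G$.
In this case, \eqref{eq:info} and \eqref{eq:bad} show that $E(1-\chi)(|\phi_A|^2+|I_A|)\le C\mu/r$.
If $h>h_\eps$, then \eqref{eq:info} bounds $E|\phi_A|^2$ and $|I_R|$ by $\iota(\eps)\mu/72$.
By \eqref{eq:av},
\[
\Psi_{\beta_0}-\phi_R=\lambda_r\Av\{F(\beta_0)-(1-\chi)\phi_A\},
\]
so Jensen's inequality and \eqref{eq:F} prove Theorem~\ref{thm:score}(c).

For Lemma~\ref{lem:jac}, write
\[
\partial_\beta\psi_\beta=-I_A+\chi(\partial_\beta\phi_A+I_A)+(1-\chi)I_A
+\chi\{\partial_\beta\phi_A(h,\beta)-\partial_\beta\phi_A\}+\partial_\beta F(\beta)
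\]
and apply $\lambda_r\Av$.
The first term gives $-I_R$.
The second gives $\Xi$, whose moments follow from \eqref{eq:orth}, \eqref{eq:lin} and the independence of $\chi$ and $(D_i)_{i\in A}$.
For $h>h_\eps$, the third term gives $Q$, which lies between $0$ and $I_R$.
For $h\le h_\eps$, we put $Q=0$ and include the third term in $\Delta_\beta$, together with the last two terms.
By \eqref{eq:lin}, the fourth term is at most $C\rho(d+rh^2)\chi$ for $|\beta-\beta_0|\le\rho$, which has mean $O(\rho\mu)$.
Finally, Cauchy's formula bounds $\sup_{|\beta-\beta_0|\le\rho}|\partial_\beta F|$ by $C/\rho$ times the average of $|F|$ over the torus of polyradius $2\rho$ around $\beta_0$.
For $\rho\le\rho_1=\rho_0/(2\sqrt\nu)$, an application of \eqref{eq:F} completes the proof. \qed

\section{Consistency and Efficiency of the Proposed Estimator}
\label{app:main}

\emph{Step 1: The preliminary estimator satisfies $\tilde\beta-\beta_0=O_p(m^{-1/2})$.}
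At $\beta_0$, a risk set contributes $\sum_iz_iD_i-\varphi(d)$ to $\tilde U$, where $\varphi(x)=\sum_{i\in R}z_ip_i(u(x,\beta_0),\beta_0)$.
The derivative $\varphi'$ is a weighted mean of the $z_i$.
Thus $|\varphi'|\le\kappa$, and the contribution has variance $O(\mu)$.
On $[0,3r/4]$ we have $|\varphi''|\le C/r$.
For $\mu\le r/2$ and all $d$, it follows that
\begin{equation}
\label{eq:taylor}
|\varphi(d)-\varphi(\mu)-\varphi'(\mu)(d-\mu)|\le C(d-\mu)^2/r .
\end{equation}
The mean of the contribution is $\varphi(\mu)-E\varphi(d)$.
It is $O(\mu/r)$ if $\mu\le r/2$, and $O(\sqrt\mu)=O(\mu/\sqrt r)$ otherwise.
On the continuous part of the baseline, the compensator is $\{\varphi'(0)-\varphi(1)\}\,\dd\Lambda$, and the integrand is $O(1/r)$ by \eqref{eq:taylor}.
Hence \eqref{eq:count} gives $E|\tilde U(\beta_0)|\le Cn/\sqrt m$.

The contribution to $-\partial_\beta\tilde U$ is $u\sum_iw_iq_i(z_i-\check z)^{\otimes2}\succeq0$, evaluated at $u=u(d,\beta)$, and it is zero if $d=r$.
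Let $S$ be the empirical covariance matrix of the $z_i$, $i\in R$.
If $d\le(1-\delta)r$ and $|\beta-\beta_0|\le1$, then the contribution dominates $c(\delta)\,d\,S$.
On the other hand, $\dd\I\preceq CS\,\dd\Lambda$.
By \eqref{eq:info} and \eqref{eq:count}, there is a constant $h_1$ such that, with probability tending to one, the jumps larger than $h_1$ contribute at most $n\Sigma/2$ to $\I$.
Proposition~\ref{prop:oracle} and \eqref{eq:count} then give $\sum_{R:\,h\le h_1}d\,S\succeq cn\,\mathrm{Id}$ with probability tending to one.

Choose $\delta$ such that $p_i\le1-2\delta$ whenever $h\le h_1$.
By \eqref{eq:atyp}, the terms with $d>(1-\delta)r$ change the last sum by $o_p(n)$.
So $-\partial_\beta\tilde U\succeq c'n\,\mathrm{Id}$ on $|\beta-\beta_0|\le1$, with probability tending to one.
By concavity, $\tilde U$ then has a unique zero, and it satisfies the claim.

\medskip\noindent
\emph{Step 2: The estimating function.}
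From now on, $C$ and $c$ may depend on $\eps$.
Put $\eta(\eps)=\iota(\eps)+4\kappa^2\eps$ and $\rho=m^{-1/4}$.
Let $m$ be so large that $\eps m\ge r_0$ and $\rho\le\rho_1$.

On the retained risk sets, $U(\beta_0)$ and $U^\circ$ agree outside the jump times by Theorem~\ref{thm:score}(a).
At the jump times, the conditionally centred differences $\Psi_{\beta_0}-\phi_R$ are orthogonal.
The omitted risk sets contribute a martingale with variance at most $4\kappa^2\eps n$ to $U^\circ$.
Theorem~\ref{thm:score}(b), (c) and \eqref{eq:count} therefore give
\begin{equation}
\label{eq:U}
E|U(\beta_0)-U^\circ|\le\sqrt n\,\{\eta(\eps)+C/m\}^{1/2}+Cne^{-cm}.
\end{equation}

For the derivative, we sum Lemma~\ref{lem:jac} over the retained jump times.
At the other event times, $-\partial_\beta\Psi_\beta$ is the usual weighted covariance matrix of the Cox model.
It is bounded, predictable and Lipschitz in $\beta$, and at $\beta_0$ its sum has the corresponding part of $\I$ as compensator.
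The omitted part of $\I$ is at most $4\kappa^2\int1\{r<\eps m\}\,\dd\Lambda$.
Using \eqref{eq:count} again, we obtain
\begin{equation}
\label{eq:dU}
\sup_{|\beta-\beta_0|\le\rho}|\partial_\beta U(\beta)+\I|\le n\{\eta(\eps)+W_n\},
\qquad E|W_n|\le Cm^{-1/4}.
\end{equation}

\medskip\noindent
\emph{Step 3: Conclusion.}
Fix $\eps$ such that $\eta(\eps)|\Sigma^{-1}|<1/4$.
By \eqref{eq:dU} and Proposition~\ref{prop:oracle}, with probability tending to one, the map $\beta\mapsto\beta+\Sigma^{-1}U(\beta)/n$ has Lipschitz constant at most $1/2$ on the ball $|\beta-\beta_0|\le\rho$.
By \eqref{eq:U},
\[
U(\beta_0)/n=O_p(n^{-1/2}+e^{-cm})=o_p(\rho).
\]
Hence $U$ has exactly one zero in the ball, at distance at most $2|\Sigma^{-1}U(\beta_0)|/n$ from $\beta_0$.
By Step~1, this zero is $\wh\beta$ with probability tending to one.
This proves (a).

If $m/\log n\to\infty$, then $C(m^{-1/4}+\sqrt n\,e^{-cm})\to0$ for every fixed $\eps$.
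The constants depend only on $(\eps,\kappa,\nu)$.
Hence this convergence, and the two requirements on $m$ in Step~2, persist when $\eps_n\to0$ sufficiently slowly.
Then \eqref{eq:U} gives $U(\beta_0)=U^\circ+o_p(\sqrt n)$, and \eqref{eq:dU} gives $\partial_\beta U/n\to-\Sigma$ uniformly on the ball, in probability.
The same contraction argument applies, and integrating $\partial_\beta U$ from $\beta_0$ to $\wh\beta$ proves (b). \qed

\section{Derivation of the Lower Bounds}
\label{app:lower}

We draw $h_1,\dots,h_K$ independently from one of two densities on $[1,2]$, and we pair the two densities with two values of $\beta_0$.
Let $t$ be the total variation distance between the two resulting laws of the data.
Then every estimator errs by at least half the distance between the two values with probability at least $(1-t)/2$ under one of the laws, and hence at some fixed parameter.

Let $\varrho=e^{\beta_0}$.
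The probability of a failure set $D$ in one stratum is
\begin{equation}
\label{eq:expand}
\prod_{i\in D}(1-e^{-hw_i})\prod_{i\notin D}e^{-hw_i}=\sum_{A\supset R\setminus D}\pm\,e^{-hw(A)},
\end{equation}
where $w(A)=s_0+s_1\varrho$ with integers $0\le s_0,s_1\le m$.
Over all $D$, these sums have $3^m$ terms in total.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Choose an irrational $\varrho$ with $\log\varrho$ in the interior of $J$.
The functions $e^{-h(s_0+s_1\varrho')}$, $0\le s_0,s_1\le m$, have an invertible Gram matrix in $L^2[1,2]$ for $\varrho'=\varrho$, and hence for $\varrho'$ near $\varrho$.
So their span contains a function $g$ with
\[
\int_1^2e^{-h(s_0+s_1\varrho')}\{1+g(h)\}\,\dd h=\int_1^2e^{-h(s_0+s_1\varrho)}\,\dd h
\quad\text{for all }s_0,s_1,
\]
and $g\to0$ uniformly as $\varrho'\to\varrho$.
For $\varrho'\ne\varrho$ close to $\varrho$, the function $1+g$ is therefore a probability density; take $s_0=s_1=0$ for the total mass.
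By \eqref{eq:expand}, the two laws coincide for every $K$.
\end{proof}

Near a rational hazard ratio, the exponents $w(A)$ form only $O(m)$ clusters.
Matching the two laws within each cluster up to a fixed order then costs only a factor exponential in $m$.

\begin{lem}
\label{lem:match}
Fix positive integers $\ell,a_1,a_2$.
There is $C>1$ such that, for every $m\ge1$ and $\lambda=1+C^{-m}$, some probability density $1+g$ on $[1,2]$ satisfies
\[
\int_1^2h^le^{-jh/a_2}\{1+g(h)\}\,\dd h=\lambda^l\int_1^2h^le^{-jh/a_2}\,\dd h,
\qquad0\le l<\ell,\quad0\le j\le(a_1+a_2)m .
\]
\end{lem}

\begin{proof}
Consider functions $f(h)=\sum_{l,j}c_{lj}h^le^{-jh/a_2}=\sum_{l<\ell}P_l(e^{-h/a_2})h^l$, and put $\|c\|=\max|c_{lj}|$.
Let $\|f\|_x$ be the maximum of $|f|$ on the complex disc $|h|\le x$, and let $x=2\pi a_2\ell$.
Constants may change from line to line but do not depend on $m$.

For $\vartheta\in[0,2\pi]$, the exponential $e^{-h/a_2}$ has the same value at the $\ell$ points $h=\mathrm ia_2(\vartheta+2\pi s)$, $s=0,\dots,\ell-1$.
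Lagrange interpolation at these points gives $|P_l(e^{-\mathrm i\vartheta})|\le C\|f\|_x$.
By Cauchy's inequality, $\|c\|\le C\|f\|_x$.
Trivially, $\|f\|_{2x}\le C^m\|c\|$.

Apply the two-constants theorem \citep[Section~4.3]{ransford95} to the disc of radius $2x$ slit along $[1,2]$.
It gives
\[
\|f\|_x\le\big(\max_{[1,2]}|f|\big)^{\alpha}\,\|f\|_{2x}^{1-\alpha},
\]
where $\alpha>0$ is the minimum of the harmonic measure of the slit over the circle $|h|=x$.
The three inequalities together yield $\|c\|\le C^m\max_{[1,2]}|f|$.
Hence $\max_{[1,2]}|f'|\le C^m\max_{[1,2]}|f|$, so that $\max_{[1,2]}|f|\le C^m\int_1^2|f|$.
We conclude that $\|c\|\le C^m\int_1^2|f|$.

For $\lambda\in[1,2]$, the linear functional
\[
f\longmapsto\sum_{l,j}c_{lj}(\lambda^l-1)\int_1^2h^le^{-jh/a_2}\,\dd h
\]
is therefore well defined, and its norm with respect to $L^1[1,2]$ is at most $(\lambda-1)C^m$.
For $\lambda=1+C^{-m}$, the Hahn-Banach theorem represents it as $\int_1^2fg$ with a real function $|g|\le1$.
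Taking $f=1$ shows that $\int_1^2g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Choose $a_1/a_2$ with logarithm in the interior of $J$, and an integer $\ell>2/\delta$.
For $\varrho=a_1/a_2+x$ with $x>0$, we have $w(A)=j/a_2+s_1x$ for an integer $j\le(a_1+a_2)m$.
Hence, for $h\in[1,2]$,
\[
\Big|e^{-hw(A)}-\sum_{l<\ell}\frac{(-s_1)^l}{l!}\,x^lh^le^{-jh/a_2}\Big|\le(2mx)^\ell .
\]
Pair the hazard ratio $a_1/a_2+x$ with the uniform density.
Pair the hazard ratio $a_1/a_2+x/\lambda$ with the density of Lemma~\ref{lem:match}.
All terms with $l<\ell$ have equal integrals under the two choices.
By \eqref{eq:expand}, the total variation distance is at most $3^m(2mx)^\ell$ for one stratum, and at most $K$ times this for the whole sample.

For $x=(2K3^m)^{-1/\ell}/(2m)$, the distance is at most $1/2$.
For large $n$, both values of $\beta_0$ lie in $J$, and they differ by at least
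\[
c\,x(1-1/\lambda)\ge C^{-m}n^{-1/\ell}
\]
after enlarging $C$.
If $m\le\delta\log n/(4\log C)$, the right-hand side exceeds $2n^{-\delta}$ for large $n$.
\end{proof}

\section{Consistency of the Wild Bootstrap}
\label{app:wbs}

\begin{proof}[Proof of Theorem~\ref{thm:wbs}(a)]
We have $|g_i(u,\beta)|\le2\kappa\,\varpi(uw_i)^{1/2}$.
So $g_i$ is bounded and tends to zero as $u\to\infty$, and it is Lipschitz for bounded $(u,\beta)$.
These statements hold uniformly over risk sets.
Therefore the functions $g_i(u(x,\beta),\beta)$ are uniformly equicontinuous in $(x/r,\beta)$ for $|\beta-\beta_0|\le1$.
Since $h=u(\mu,\beta_0)$, the consistency of $\wh\beta$ and \eqref{eq:atyp} give
\begin{equation}
\label{eq:ghat}
\sum_i\int|\wh g_i-g_i|^2\,\dd N_i=o_p(n).
\end{equation}
The sum $\sum_i\int g_i^{\otimes2}\,\dd N_i$ has compensator $\I$ and differs from it by $O_p(\sqrt n)$.
Thus $\wh\I/n\to\Sigma$ in probability.
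As the $\wh g_i$ are bounded, Lindeberg's theorem applies conditionally on the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wbs}(b)]
With probability tending to one, at least $cn$ individuals remain at risk beyond $\tau$.
Then $r\ge cn$ and $d\le(1-c)r$ on $[0,\tau]$.
Also $H_1(\tau)<\infty$, so $\mu/r$ stays away from one.
In this range,
\[
\partial_xu=1/\Pi,\qquad\partial_\beta u=-u\check z,\qquad|\partial_x^2u|\le Cn^{-2},\qquad|u|+|\partial_\beta^2u|\le Cx/n .
\]
We have $E\sum_R(d-\mu)^2\le n$.
Hence Taylor's formula gives, uniformly in $t\le\tau$,
\begin{equation}
\label{eq:H}
\wh H(t)-H_1(t)=\sum_i\int_0^t\frac{\dd M_i}\Pi-\wh\Gamma(t)^\top(\wh\beta-\beta_0)+O_p(1/n).
\end{equation}

For each $t$, the law of large numbers gives $\Pi/n\to\pi(t)=E(Y_1w_1q_1)$, which is bounded away from zero.
Likewise, $\check z$ converges to a deterministic limit $z_\infty(t)$.
By dominated convergence and Lenglart's inequality, we may replace $\Pi$ by $n\pi$ in \eqref{eq:H} at the cost of $o_p(n^{-1/2})$.
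The argument for \eqref{eq:ghat}, combined with dominated convergence, also shows that
\begin{equation}
\label{eq:what}
\sum_i\int_0^\tau\Big\{\Big|\frac{n\sqrt{\wh q_i}}{\wh\Pi}-\frac{\sqrt{q_i}}\pi\Big|^2+|\wh{\check z}-z_\infty|^2\Big\}\,\dd N_i=o_p(n).
\end{equation}
Since $\wh h\le Cd/n$, it follows that $\wh\Gamma=\int_0^\cdot z_\infty\,\dd\wh H+o_p(1)$.
The expansion \eqref{eq:H} remains valid with the bounded deterministic weight $z_\infty$ inserted.
Therefore $\wh\Gamma\to\Gamma=\int_0^\cdot z_\infty\,\dd H_1$ uniformly in probability.

By Theorem~\ref{thm:main} and \eqref{eq:zeta}, $\sqrt n(\wh\beta-\beta_0,\wh H-H_1)$ is thus asymptotically the image of
\[
\frac1{\sqrt n}\sum_i\Big(\int\omega_i(Z_i-\zeta_1)\,\dd M_i,\ \int_0^\cdot\frac{\dd M_i}\pi\Big)
\]
under the map $(x,y)\mapsto(\Sigma^{-1}x,\,y-\Gamma^\top\Sigma^{-1}x)$.
The second component of each summand is a difference of two bounded monotone processes.
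Such processes satisfy the central limit theorem in the supremum norm \citep[Example~2.11.16]{vaart96}.

On the bootstrap side, $E\sum_i\int|g_i-\sqrt{q_i}\,\omega_i(Z_i-\zeta_1)|^2\,\dd N_i$ equals the left-hand side of \eqref{eq:zeta}.
Given the data, the multiplier sums have independent increments.
By \eqref{eq:zeta}, \eqref{eq:ghat}, \eqref{eq:what} and Kolmogorov's maximal inequality, $\sqrt n(\beta^*,H^*)$ is asymptotically the image of
\[
\frac1{\sqrt n}\sum_i\xi_i\Big(\int\sqrt{q_i}\,\omega_i(Z_i-\zeta_1)\,\dd N_i,\ \int_0^\cdot\frac{\sqrt{q_i}}\pi\,\dd N_i\Big)
\]
under the same map.
The summands are again bounded, and monotone in the second component.
Conditional tightness follows from the multiplier central limit theorem \citep[Theorem~2.9.6]{vaart96}, applied after centring them at their means.
The finite-dimensional distributions converge by Lindeberg's theorem.

It remains to compare covariances.
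Each $N_i$ jumps at most once, so for predictable $f,f'$ with finite second moments below,
\[
E\Big(\int f\sqrt{q_i}\,\dd N_i\int f'\sqrt{q_i}\,\dd N_i\Big)
=E\int ff'q_i\,\dd\Lambda_i
=E\Big(\int f\,\dd M_i\int f'\,\dd M_i\Big).
\]
The two Gaussian limits therefore coincide.
\end{proof}

\end{document}
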